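# Deterministic LP-Type Optimization in Almost Linear Time via Comparison Queries

Claude

*Autonomous unpublished manuscript*

## Abstract

We study LP-type problems with $n$ constraints and fixed combinatorial dimension $d$, where the only access to the input is to compare the optimal values of two sets of at most $d$ constraints. Randomized algorithms have solved such problems in $O(n)$ expected time for three decades. Their known derandomizations need a range space of bounded VC-dimension and an oracle that lists its ranges. Without these assumptions, we know of no earlier deterministic bound whose exponent is independent of $d$.

We prove the following.

- For every $d$ and $\varepsilon>0$, every LP-type problem of dimension $d$ can be solved *deterministically* with $O(n^{1+\varepsilon})$ queries and time.
- In particular, a convex program in any fixed dimension with $n$ arbitrary convex constraints reduces deterministically to $O(n^{1+\varepsilon})$ subproblems of constant size.

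The main tool is a fractional Helly theorem whose hypothesis involves only $n^{1+\varepsilon}$ explicit tuples of constraints.

## 1 Introduction

In many optimization problems the optimum is determined by a handful of constraints, and the difficulty lies in locating them. Sharir and Welzl [SW92] captured this situation with a few axioms.

Let $H$ be a set of $n$ constraints, and let $w$ map subsets of $H$ to a totally ordered set. A constraint $h$ *violates* $F\subseteq H$ if $w(F\cup\{h\})>w(F)$. The pair $(H,w)$ is an *LP-type problem of dimension at most $d$* if the following hold.

- **Monotonicity.** If $F\subseteq G$, then $w(F)\le w(G)$.
- **Locality.** If $F\subseteq G$ and $w(F)=w(G)$, then every violator of $G$ violates $F$.
- **Small bases.** Every $G\subseteq H$ has a *basis*, meaning a set $B\subseteq G$ with $|B|\le d$ and $w(B)=w(G)$.

(Some definitions exempt sets of value $-\infty$ from locality and supply a starting basis $B_0$ of larger value. Replacing $w(G)$ by $w(G\cup B_0)$ gives the form above.)

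A **comparison query** names two sets of at most $d$ constraints and learns how their values compare.

**Problem 1 (LP-type optimization).** Given comparison queries to $(H,w)$, return a basis of $H$.

Exhaustive search takes $O(n^d)$ queries. Randomization reduces this to $O(n)$ for fixed $d$ [Cla95, SW92, MSW96]. Chazelle and Matoušek [CM96] matched that bound deterministically for problems whose violator sets have bounded VC-dimension and can be listed by a *subsystem oracle*. Neither assumption is among the axioms. The first can already fail for convex constraints in the plane.

> *Do the axioms alone allow an almost linear deterministic algorithm? Or must the exponent grow with the dimension?*

#### Finding One Well-Satisfied Set

Clarkson's algorithm [Cla95] uses randomness only to produce a small set with few violators. We will see that a much weaker object suffices.

**Problem 2 (Many non-violators).** Find a set of $O(1)$ constraints with $n^{1-o(1)}$ non-violators.

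A random set of constant size is likely to work. A deterministic algorithm, however, faces an adversary who may try to spoil each of the few sets it examines.

### 1.1 Motivation and Perspective

- The LP-type framework covers convex, quasiconvex and integer programming in fixed dimension [Ame94, MSW96, ABE99]. A derandomization from the axioms applies to all of them, whatever the shape of the constraints.
- In query models, randomness is often provably necessary. Assadi, Chakrabarty and Khanna [ACK21] showed that finding one support element of a non-negative $N$-dimensional vector in $r$ deterministic rounds needs $N^{1/r}-1$ linear queries in some round. One randomized round needs only polylogarithmically many. We show that Problem 1 has no polynomial gap of this kind.

### 1.2 Our Results

**Result 1.** *For every $d\ge1$ and $\varepsilon>0$, a deterministic algorithm solves Problem 1 with $O(n^{1+\varepsilon})$ queries and time.* See Theorem 4.1.

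The exponent is optimal up to $\varepsilon$, since the case $d=1$ includes finding a maximum. The hidden constant depends on $d$ and $\varepsilon$ and is enormous.

Now let $C_1,\dots,C_n$ be closed convex subsets of a box in $\mathbb R^m$. Let $w(G)$ be the lexicographically smallest point of the box lying in every member of $G$, or $+\infty$ if there is none. By Helly's theorem, this is an LP-type problem of dimension at most $m+1$ [Ame94]. Result 1 therefore gives the following.

**Result 2.** *For fixed $m$ and $\varepsilon>0$, one can deterministically find the lexicographically smallest point of $\bigcap_i C_i$, or report that none exists, by solving $O(n^{1+\varepsilon})$ instances with at most $m+1$ sets each.*

| Algorithm | Type | Extra assumptions | Cost for fixed $d$ |
|---|---|---|---|
| [Cla95, SW92, MSW96] | Rand | none | $O(n)$ |
| [CM96] | Det | bounded VC-dimension, subsystem oracle | $O(n)$ |
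| [Cha98] | Det | planar convex programs, geometric primitives | $O(n\log n)$ |
| Exhaustive search | Det | none | $O(n^d)$ |
| **Result 1** | **Det** | **none** | $\boldsymbol{O(n^{1+\varepsilon})}$ |

*Table 1: Algorithms for Problem 1.*

Two questions remain open. One is whether $O(n)$ deterministic queries suffice. The other is whether comparisons can be replaced by violation tests and basis computations, which are all that the randomized algorithms use.

### 1.3 Technical Overview

The lower bound of [ACK21] turns on sparse certificates. A certificate may involve any number of sets, but Carathéodory's theorem thins it to a bounded number. A counting argument then applies, and the reasoning is repeated once per round. In an LP-type problem, bases play the role of these certificates. Our argument also thins, counts and repeats, but to limit what an adversary can do.

**From close tuples to large sets.** Place the constraints on a Hamming cube, and consider only tuples whose entries are close together. There are $n^{1+\varepsilon}$ of them. Suppose many have value below a threshold.

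Each such tuple has a redundant entry, because its certificate is sparse. By counting, the remaining entries often have many non-violators. Fresh tuples drawn from these non-violators are again below the threshold, and they are slightly more spread out. Repeating this gives a set of $n^{1-o(1)}$ constraints whose *joint* value is below the threshold (Section 2).

**Recovering a single candidate.** The large set exists, but we do not know it. We need one candidate tuple that can be added to such a set without crossing the threshold. Testing every candidate separately would take quadratic time.

Instead, every point of the cube holds a candidate. In each round, groups of cells merge and keep just one of their candidates. As in the connectivity algorithm of [ACK21], fewer groups leave more queries for each. Section 2 guarantees that suitable candidates survive every round (Section 3).

**From candidates to the optimum.** We maintain groups of constraints, each of which is essential to the value of their union. Recovery either adds another essential group or solves Problem 2. At most $d$ groups can be essential, so the second outcome eventually occurs. Applying this to Hamming balls of constraints gives a set with few violators, and Clarkson's reweighting finishes (Section 4).

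### 1.4 Related Works

Our work belongs to the study of deterministic low-dimensional optimization [Meg84, CM96, Cha98, Cha18] and of Helly-type theorems [KL79, Ame94]. Section 5 discusses the closest results.

### 1.5 Notation

A basis of a set $G$ can be found with $O(|G|^d)$ queries. In particular, values of constant-size sets can be compared with $O(1)$ queries. We write a tuple for the set of its entries when no confusion arises.

**Fact 1.1.** *If no member of $X$ violates $F$, then $w(F\cup X)=w(F)$.*

This follows by adding the members of $X$ one at a time and applying locality.

**The cube.** Put $k=d^2+1$. Fix rationals $\gamma\in(0,1)$ and $\eta\in(0,1/10)$ with $k\,h_2(3\eta)\le\gamma$, where $h_2$ is binary entropy. Let
$$\Omega=\{0,1\}^D,\qquad N=2^D,\qquad s=2^{\lceil\gamma D\rceil},\qquad \tau=k\,e^{-2\eta^2D}.$$
The *density* of $Z\subseteq\Omega$ is $|Z|/N$. Let $\mathrm{Ball}(z)$ be the Hamming ball of radius $3\eta D$ around $z$, so that $|\mathrm{Ball}(z)|^k\le s$. The notation $\widetilde O$ hides powers of $\log N$.

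A *noisy copy* of a point flips each bit independently with probability $\eta$. Let $\mu$ be the law of $k$ independent noisy copies of one uniformly random point.

A tuple $(x_1,\dots,x_k)$ is *close* if all its entries lie in $\mathrm{Ball}(x_1)$. There are at most $Ns$ close tuples. Under $\mu$, two entries differ in each coordinate independently with probability at most $2\eta$. By Hoeffding's inequality, the tuples that are not close have mass at most $\tau$.

We use one consequence of reverse hypercontractivity.

**Fact 1.2** ([MOR+06]). *Let $X,Y\subseteq\Omega$ have densities $\alpha,\beta$. If $z$ is uniform and $z'$ is a noisy copy of $z$, then*
$$\Pr[z\in X,\ z'\in Y]\ge(\alpha\beta)^{1/(2\eta)}.$$

The published bound is $\exp\!\big(-\frac{a^2+2\rho ab+b^2}{2(1-\rho^2)}\big)$, where $\alpha=e^{-a^2/2}$, $\beta=e^{-b^2/2}$ and $\rho=1-2\eta$. Our form follows from $2ab\le a^2+b^2$.

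**Large quantities.** Informally, a probability is *large* if it is $N^{-o(1)}$, and a set is large if its density is. Formally, "if $x$ is large, then $y$ is large" means:

> For every $\delta>0$ there are $\delta'>0$ and $D_0$, depending only on $\delta,d,\gamma,\eta$, such that $x\ge N^{-\delta'}$ implies $y\ge N^{-\delta}$ whenever $D\ge D_0$.

Any constant number of such statements can be chained. Positive constants are large, as are products and constant powers of large quantities. Subtracting $\tau$ or $1/s$ preserves largeness.

## 2 A Sparse Fractional Helly Theorem

**Definition 2.1 (Level family).** Take a set $W\subseteq\Omega$ and at most $d$ functions of the form
$$w_a(Z)=w\Big(G_a\cup\bigcup_{z\in Z}A_a(z)\Big),\qquad G_a,\ A_a(z)\subseteq H.$$
For each $a$, fix a condition of the form $w_a(Z)<\lambda_a$ or $w_a(Z)\le\lambda_a$. The sets $Z\subseteq W$ meeting all the conditions form a *level family* $\mathcal P$. Its *score* is the $\mu$-mass of the close tuples that belong to $\mathcal P$.

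By monotonicity, level families are closed under taking subsets. The goal of this section is the following theorem.

**Theorem 2.2.** *If a level family has large score, then it has a large member.*

The converse is easy, and we record it first.

**Lemma 2.3.** *If $Z\subseteq\Omega$ has density $p$, then the close tuples inside $Z$ have mass at least $p^k-\tau$.*

*Proof.* Let $g(z)$ be the probability that a noisy copy of $z$ lies in $Z$. Then $\mathbb E g=p$, so $\mu(Z^k)=\mathbb E g^k\ge p^k$. ∎

### 2.1 Warmup: One Round of Thinning and Counting

Fix a level family $\mathcal P$. For a $(k-1)$-tuple $b\in\mathcal P$, define
$$\mathrm{cl}(b)=\{x\in W:\ w_a(b\cup\{x\})=w_a(b)\text{ for all }a\}.$$
For $b\notin\mathcal P$, put $\mathrm{cl}(b)=\emptyset$. Fact 1.1 gives $w_a(b\cup\mathrm{cl}(b))=w_a(b)$. Hence every non-empty subset of $\mathrm{cl}(b)$ belongs to $\mathcal P$.

**Lemma 2.4.** *Let $x=(x_1,\dots,x_k)$ be a random tuple whose law is invariant under permuting its entries. Then*
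$$\Pr[x_k\in\mathrm{cl}(x_1,\dots,x_{k-1})]\ \ge\ \Pr[x\in\mathcal P]/k.$$

*Proof.* Suppose $x\in\mathcal P$. For each $a$, choose a basis of $G_a\cup\bigcup_iA_a(x_i)$. For each of its elements outside $G_a$, mark one index $i$ such that $A_a(x_i)$ contains that element.

At most $d^2<k$ indices are marked in total. Deleting an unmarked entry changes none of the values $w_a$, so this entry lies in the closure of the other $k-1$. A union bound over the $k$ positions, together with symmetry, proves the lemma. ∎

For independent uniform entries, this already gives a member of $\mathcal P$ of density at least $\Pr[x\in\mathcal P]/k$. That is the familiar fractional Helly argument. Under $\mu$, the last entry stays near the others, so one application is not enough.

### 2.2 The General $t$-round Argument

*Proof of Theorem 2.2.* Call $\nu$ a *prior* if it is a finitely supported distribution on $[\eta,1-\eta]$ that is invariant under $\theta\mapsto1-\theta$. Its *width* is the maximum of $|\theta-1/2|$ over its support.

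A prior defines a law $\mu_\nu$ on $k$-tuples. First draw $\theta_1,\dots,\theta_D$ independently from $\nu$. Then set bit $j$ of each entry to $1$ with probability $\theta_j$, all independently. This law is invariant under permuting entries. Moreover, $\mu=\mu_{\nu_0}$, where $\nu_0$ is uniform on $\{\eta,1-\eta\}$.

Condition on $b=(x_1,\dots,x_{k-1})$. The bits of $x_k$ are then independent, with means
$$\theta'_j=\mathbb E[\theta_j\mid\text{the $j$th bits of the entries of }b].$$
Over the choice of $b$, the $\theta'_j$ are independent with a common law $\nu'$, which is again a prior. Thus drawing $b$, and then $k$ independent samples from the law of $x_k$ given $b$, produces a tuple with law $\mu_{\nu'}$.

**Claim 2.5.** *There is a constant $\kappa<1$, depending only on $k$ and $\eta$, such that the width of $\nu'$ is at most $\kappa$ times the width of $\nu$.*

*Proof.* Put $R=((1-\eta)/\eta)^{k-1}$, and condition on $|\theta-1/2|=a$. The values $1/2\pm a$ are equally likely a priori. Their likelihoods on any $k-1$ bits differ by a factor of at most $R$. So the posterior mean of $\theta-1/2$ has absolute value at most $a(R-1)/(R+1)$. Averaging over the posterior of $a$ proves the claim with $\kappa=(R-1)/(R+1)$. ∎

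Define $\nu_{t+1}=\nu_t'$, and let $p_t$ be the probability under $\mu_{\nu_t}$ that the tuple belongs to $\mathcal P$. Note that $p_0$ is at least the score of $\mathcal P$. Under $\mu_{\nu_t}$, put
$$q_t(b)=\Pr[x_k\in\mathrm{cl}(b)\mid b].$$
Lemma 2.4 gives $\mathbb E q_t\ge p_t/k$. Any $k$ points of $\mathrm{cl}(b)$ form a member of $\mathcal P$, so
$$p_{t+1}\ \ge\ \mathbb E q_t^k\ \ge\ (p_t/k)^k.$$
By induction, $p_t/k\ge c_t\,p_0^{k^t}$, where $c_t>0$ depends only on $k$ and $t$.

Choose $b$ with $q_t(b)\ge p_t/k$. By Claim 2.5, every point has conditional probability at most $(1+\kappa^t)^D/N$ given $b$. Therefore $\mathrm{cl}(b)$ is a member of $\mathcal P$ of density at least
$$c_t\,p_0^{k^t}\,(1+\kappa^t)^{-D}.$$

Given $\delta>0$, choose $t$ with $1+\kappa^t\le2^{\delta/2}$, and put $\delta'=\delta/(4k^t)$. If the score is at least $N^{-\delta'}$, then this density is at least $c_tN^{-3\delta/4}$. That exceeds $N^{-\delta}$ for all sufficiently large $D$. ∎

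## 3 Recovering a Single Candidate

From here until Section 4.3, the constraints are the points of the cube, so $H=\Omega$. A *candidate* is a $k$-tuple of points.

**Definition 3.1 (Test).** A *test* is a list of at most $d$ conditions on a pair $(Z,Y)$ of subsets of $\Omega$. Each condition bounds $w(G\cup Z)$ or $w(G\cup Z\cup Y)$ from above, strictly or weakly, by some $\lambda$. Here $G$ is a given set of constant size, and $\lambda$ is the value of another such set. Both may vary between conditions.

A pair that passes a test still passes when either set shrinks.

**Theorem 3.2.** *There is a deterministic algorithm $\mathsf{Recover}$ with the following guarantee. Its input is a test and, for every $z\in\Omega$, an explicit distribution $L_z$ on at most $s+1$ candidates. In time $\widetilde O(Ns^{k+1})$, it returns a candidate $Q^*$ from the support of some $L_z$.*

*Suppose there is a passing pair $(Z,Y)$ for which*
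$$\Pr_{z\in\Omega,\ Q\sim L_z}[z\in Z,\ Q\subseteq Y]$$
*is large. Then $(Z^*,Q^*)$ passes for some large set $Z^*$.*

The algorithm is not given $Z$ or $Y$, and it does not find $Z^*$. All probabilities it handles will be rationals with a common denominator of $O(D)$ bits.

*Proof.* An *assignment* $\sigma$ gives each point a candidate. Write $\sigma(X)=\bigcup_{z\in X}\sigma(z)$. Then
$$\mathcal P_\sigma=\{X\subseteq\Omega:\ (X,\sigma(X))\text{ passes}\}$$
is a level family.

**The algorithm.** Let $r=\lceil1/\gamma\rceil$. For $0\le i\le r$, an *$i$-cell* is a subcube whose free coordinates are the first $\min(D,i\lceil\gamma D\rceil)$. The $0$-cells are the points, and the only $r$-cell is $\Omega$. For $i\ge1$, each $i$-cell splits into at most $s$ equal $(i-1)$-cells, its *children*.

Round $i$ computes an assignment $\sigma_i$ that is constant on $i$-cells. Consider the following random assignment $\sigma$, in which all choices are independent.

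- In round $0$, each point $z$ draws its candidate from $L_z$.
- In round $i\ge1$, each $i$-cell picks a uniformly random child and adopts that child's candidate under $\sigma_{i-1}$.

Using the method of conditional expectations, choose an outcome $\sigma_i$ such that the score of $\mathcal P_{\sigma_i}$ is at least the expected score of $\mathcal P_\sigma$. Return the single candidate used by $\sigma_r$.

The score is a sum of at most $Ns$ terms. Each term depends on the choices of at most $k$ cells, so it can be tabulated with $O(s^k)$ queries. As the cells are fixed one at a time, each term is revisited at most $k$ times. This gives the stated running time.

**Correctness.** We show by induction that every $\mathcal P_{\sigma_i}$ has a large member. For a passing pair $(Z,Y)$, define
$$X_\sigma=\{z\in Z:\ \sigma(z)\subseteq Y\}.$$
Then $X_\sigma\in\mathcal P_\sigma$. If $X_\sigma$ has expected density $p$, then Lemma 2.3 and Jensen's inequality show that the expected score is at least $p^k-\tau$. When $p$ is large, Theorem 2.2 therefore gives a large member of $\mathcal P_{\sigma_i}$. It remains to exhibit, in each round, a passing pair for which $p$ is large.

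*Base case: $i=0$.* This is the hypothesis of the theorem.

*Inductive case: $i\ge1$.* Let $Z$ be a large member of $\mathcal P_{\sigma_{i-1}}$, and put $Y=\sigma_{i-1}(Z)$. Suppose $Z$ occupies a fraction $p_C$ of an $i$-cell $C$. Then at least a fraction $p_C$ of the children of $C$ meet $Z$, and their candidates lie inside $Y$. Hence
$$p\ \ge\ \mathbb E_C[p_C^2]\ \ge\ (|Z|/N)^2,$$
which is large.

Since $\sigma_r$ is constant, a large member of $\mathcal P_{\sigma_r}$ is the required set $Z^*$. ∎

## 4 Deterministic Algorithm for LP-Type Problems

The following theorem is the formal version of Result 1.

**Theorem 4.1.** *For every $d\ge1$ and $\varepsilon>0$, there are a constant $C$ and a deterministic algorithm that finds a basis of any LP-type problem with $n\ge1$ constraints and dimension at most $d$, using at most $Cn^{1+\varepsilon}$ comparison queries and computation steps.*

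### 4.1 Simple Subroutines

Fix a set $F\subseteq\Omega$ of constant size. The *$F$-value* of a tuple $T$ is $w(F\cup T)$.

**Thresholds.** Sort the close tuples by $F$-value. For $a=1,\dots,s$, let $\lambda_a$ be the least value such that close tuples of $F$-value at most $\lambda_a$ carry at least a fraction $a/s$ of the mass of all close tuples.

Then $\lambda_s$ is the largest $F$-value of a close tuple. The close tuples below $\lambda_1$ have mass at most $1/s$, and so do those strictly between any two consecutive thresholds.

**Candidate lists.** For a threshold $\lambda$, fix a close tuple $T_\lambda$ of $F$-value $\lambda$. Define $L_z$ by the following experiment.

1. Draw a noisy copy $z'$ of $z$, and then a tuple $T$ of $k$ independent noisy copies of $z'$.
2. Output $T$ if $T\subseteq\mathrm{Ball}(z)$ and $w(F\cup T)\ge\lambda$. Otherwise output $T_\lambda$.

Each $L_z$ is supported on at most $s+1$ candidates, **all of $F$-value at least $\lambda$**. For a given threshold, all the lists can be built in time $\widetilde O(Ns)$.

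**Lemma 4.2.** *Let $\mathcal S$ be a set of tuples of $F$-value at least $\lambda$. If $Z\subseteq\Omega$ and $\mu(\mathcal S)$ are large, then so is $\Pr_{z\in\Omega,\,Q\sim L_z}[z\in Z,\ Q\in\mathcal S]$.*

*Proof.* Put $\beta=\mu(\mathcal S)/2$. For uniform $z$, the point $z'$ is uniform and $T$ has law $\mu$. So the points $z'$ with $\Pr[T\in\mathcal S\mid z']\ge\beta$ have density at least $\beta$. Fact 1.2 gives
$$\Pr[z\in Z,\ T\in\mathcal S]\ \ge\ \beta\,(\beta|Z|/N)^{1/(2\eta)}.$$
A tuple $T\in\mathcal S$ is output unless it leaves $\mathrm{Ball}(z)$. By Hoeffding's inequality, this has probability at most $\tau$. ∎

### 4.2 Finding a Set with Many Non-violators

We now solve Problem 2.

**Theorem 4.3.** *Given an LP-type problem of dimension at most $d$ on $\Omega$, one can deterministically find, in time $\widetilde O(Ns^{k+d+2})$, a set of at most $(d+1)k$ points whose set of non-violators is large.*

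For candidates $Q_1,\dots,Q_j$, write $F=\bigcup_lQ_l$ and $F_{-i}=\bigcup_{l\ne i}Q_l$.

**Definition 4.4 (Shield).** A set $M\subseteq\Omega$ is a *shield* for $(Q_1,\dots,Q_j)$ if
$$w(F_{-i}\cup M)<w(F)\qquad\text{for all }i\le j.$$

In words, even all of $M$ cannot make up for the loss of one candidate. The empty sequence has the shield $\Omega$.

**Claim 4.5.** *A sequence that has a shield has length at most $d$.*

*Proof.* A basis of $F$ is covered by at most $d$ of the candidates. If $j>d$, then some $F_{-i}$ contains this basis, so $w(F_{-i})=w(F)$. ∎

**Procedure $\mathsf{Explore}(Q_1,\dots,Q_j)$.** Compute the thresholds for $F$. For each threshold $\lambda$, build the lists $L_z$ and do the following.

1. Run $\mathsf{Recover}$ with the *tie test*
$$w(F\cup Z\cup Y)\le\lambda.$$
Record the set $F\cup Q^*$, where $Q^*$ is the output.

2. If $j<d$, run $\mathsf{Recover}$ with the *growth test*
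$$w(F\cup Z)<\lambda,\qquad w(F_{-i}\cup Z\cup Y)<w(F)\quad\text{for all }i\le j.$$
With its output $Q^*$, call $\mathsf{Explore}(Q_1,\dots,Q_j,Q^*)$.

The growth test in Step 2 has $j+1\le d$ conditions, as Definition 3.1 requires.

The algorithm runs $\mathsf{Explore}$ on the empty sequence. It counts the non-violators of each recorded set and returns a set with the most. There are $O(s^{d+1})$ calls to $\mathsf{Recover}$, and these dominate the running time.

**Lemma 4.6.** *Suppose $(Q_1,\dots,Q_j)$ has a large shield. Then $\mathsf{Explore}(Q_1,\dots,Q_j)$ records a set with a large set of non-violators, or it calls itself on a longer sequence that has a large shield.*

*Proof.* Let $M$ be the shield, and let $\mathcal T$ be the set of close tuples inside $M$. By Lemma 2.3, its mass $p$ is large.

Let $\lambda$ be the first threshold such that the tuples of $\mathcal T$ with $F$-value at most $\lambda$ have mass at least $p/2$. Those with $F$-value strictly below $\lambda$ have mass at most $p/2+1/s$. Hence
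$$\mathcal T^+=\{T\in\mathcal T:\ w(F\cup T)\ge\lambda\}$$
has mass at least $p/2-1/s$, which is large.

The level family $\{Z\subseteq M: w(F\cup Z)\le\lambda\}$ has score at least $p/2$. By Theorem 2.2, it has a large member $M_1$. The close tuples inside $M_1$ have large mass by Lemma 2.3, and their $F$-values are at most $\lambda$. There are two cases.

*Case 1: at least half of this mass has $F$-value exactly $\lambda$.* Let $\mathcal S$ be the set of these tuples. The pair $(M_1,M_1)$ passes the tie test. Lemma 4.2, applied to $M_1$ and $\mathcal S$, verifies the hypothesis of Theorem 3.2. So Step 1 returns $Q^*$ such that, for some large $Z^*$,
$$w(F\cup Q^*\cup Z^*)\ \le\ \lambda\ \le\ w(F\cup Q^*).$$
No point of $Z^*$ violates the recorded set $F\cup Q^*$.

*Case 2: at least half of this mass has $F$-value below $\lambda$.* Applying Theorem 2.2 again gives a large $M_2\subseteq M$ with $w(F\cup M_2)<\lambda$. Since $M$ is a shield, the pair $(M_2,M)$ satisfies all the inequalities of the growth test.

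Suppose $Q$ is a candidate of $F$-value at least $\lambda$, and $(Z,Q)$ satisfies those inequalities. Then $Z$ is a shield for $(Q_1,\dots,Q_j,Q)$, because
$$w(F\cup Z)<\lambda\le w(F\cup Q)\qquad\text{and}\qquad w(F_{-i}\cup Q\cup Z)<w(F)\le w(F\cup Q).$$

Apply this observation first to $M_2$ and any $Q\in\mathcal T^+$. Claim 4.5 gives $j<d$, so Step 2 is executed.

Next, Lemma 4.2, applied to $M_2$ and $\mathcal T^+$, verifies the hypothesis of Theorem 3.2 for the pair $(M_2,M)$. So Step 2 returns $Q^*$ such that $(Z^*,Q^*)$ passes the growth test for some large $Z^*$. By the observation, $Z^*$ is a large shield for the longer sequence. ∎

*Proof of Theorem 4.3.* Start with the empty sequence and its shield $\Omega$, and apply Lemma 4.6 repeatedly. The sequence can grow at most $d$ times. So one of the first $d+1$ applications records a set with a large set of non-violators. ∎

### 4.3 The Optimization Algorithm

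We return to a general problem $(H,w)$ with $n$ constraints. The next lemma turns many non-violators into few violators.

**Lemma 4.7.** *Give the constraints positive integer weights of $O(\log n)$ bits. In time $\widetilde O(n^{1+\gamma(k+2d+2)})$, one can deterministically find a set $B$ of at most $d$ constraints whose violators carry at most a fraction $1/(4d)$ of the total weight.*

*Proof.* Let $u_h$ be the weights, normalized to sum to $1$. Take the least $D\ge D_0$ with $N\ge8dn$, where $D_0$ is a sufficiently large constant. Choose a map $\phi:\Omega\to H$ with $|\phi^{-1}(h)|\ge\lfloor Nu_h\rfloor$ for all $h$. For $Z\subseteq\Omega$, define
$$A(Z)=\phi\Big(\bigcup_{z\in Z}\mathrm{Ball}(z)\Big),\qquad w'(Z)=w(A(Z)).$$

We check that $(\Omega,w')$ is an LP-type problem of dimension at most $d$. Monotonicity is clear. A basis of $A(Z)$ is supplied by at most $d$ points of $Z$, which gives small bases. By Fact 1.1, a point $z$ violates $Z$ exactly when some member of $A(\{z\})$ violates $A(Z)$, so locality is inherited. One query to $w'$ costs $O(s^d)$ queries to $w$.

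Apply Theorem 4.3 to $w'$, obtaining a set $F$ with a large set $M$ of non-violators. Return a basis $B$ of $A(F)$. The total time is $\widetilde O(Ns^{k+2d+2})$, as required.

No member of $A(M)$ violates $B$. Let $Y$ be the set of points lying outside every ball centered in $M$. If $z\in M$ and $z'\in Y$, then their distance exceeds $3\eta D$. For a noisy pair this has probability at most $\tau$, so Fact 1.2 gives
$$\Big(\frac{|M|}{N}\cdot\frac{|Y|}{N}\Big)^{1/(2\eta)}\le\tau.$$
Since $M$ is large and $\tau=N^{-\Theta(1)}$, it follows that $|Y|\le N/(8d)$ when $D_0$ is large enough.

Let $V$ be the set of violators of $B$. Then $\phi^{-1}(V)\subseteq Y$, and therefore
$$\sum_{h\in V}u_h\ \le\ \frac{|Y|+n}{N}\ \le\ \frac1{4d}.\qquad∎$$

The remaining step is Clarkson's reweighting argument [Cla95].

*Proof of Theorem 4.1.* Choose $\gamma\le\varepsilon/(k+2d+3)$. Give every constraint weight $1$, and repeat the following.

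1. Find $B$ using Lemma 4.7, and compute its violators.
2. If there are none, return $B$. Otherwise, double their weights.

By Fact 1.1, the returned set is a basis of $H$.

To bound the number of iterations, fix a basis $B^*$ of $H$. Whenever $B$ has a violator, some member of $B^*$ violates $B$. Otherwise Fact 1.1 would give $w(B)=w(B\cup B^*)=w(H)$, and $B$ would have no violator at all.

After $t$ doubling steps, some member of $B^*$ thus has weight at least $2^{t/d}$. The total weight is at most $n(1+1/(4d))^t$. Hence
$$2^{t/d}\le n\,e^{t/(4d)},$$
so $t=O(d\log n)$ and all weights have $O(\log n)$ bits. The total cost is $\widetilde O(n^{1+\gamma(k+2d+2)})=O(n^{1+\varepsilon})$. ∎

## 5 Related Work

**Deterministic Low-Dimensional Optimization.** Megiddo [Meg84] solved linear programs of fixed dimension in linear time. Chazelle and Matoušek [CM96] derandomized Clarkson's algorithm through $\varepsilon$-nets, and Chan [Cha18] improved the dependence on the dimension. Under their assumptions, these algorithms are faster than ours. For arbitrary convex constraints, Chan [Cha98] used $O(n\log n)$ primitive operations in the plane. We know of no earlier almost linear deterministic bound for arbitrary convex constraints in three or more dimensions.

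**Violator Spaces and Grids.** Gärtner, Matoušek, Rüst and Škovroň [GMRS08] showed that Clarkson's algorithm needs no objective values. Barba et al. [BMN+19] studied deterministic algorithms for unique sink orientations of grids, a special case of that setting. Their bounds are linear or almost linear in two dimensions, and their exponent grows linearly with the dimension. Our proof uses thresholds on values, so it does not cover these models.

**Fractional Helly Theorems and Overlap.** The fractional Helly theorem is due to Katchalski and Liu [KL79]. Lemma 2.4 adapts its standard proof by lexicographic minima [Mat02, Section 8.1]. The idea that a sparse hypergraph can replace the complete one in such statements appears in the work of Fox, Gromov, Lafforgue, Naor and Pach on geometric overlap [FGL+12]. Their theorems concern simplices spanned by points in Euclidean space, whereas Theorem 2.2 uses only the LP-type axioms.

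## References

- [ABE99] N. Amenta, M. Bern, D. Eppstein. Optimal point placement for mesh smoothing. *J. Algorithms* 30, 1999.
- [ACK21] S. Assadi, D. Chakrabarty, S. Khanna. Graph connectivity and single element recovery via linear and OR queries. *ESA*, 2021. arXiv:2007.06098.
- [Ame94] N. Amenta. Helly-type theorems and generalized linear programming. *Discrete Comput. Geom.* 12, 1994.
- [BMN+19] L. Barba, M. Milatz, J. Nummenpalo, X. Sun, A. Thomas, J. Zhang, Z. Zhang. The complexity of optimization on grids. *Algorithmica* 81, 2019.
- [Cha98] T. M. Chan. Deterministic algorithms for 2-d convex programming and 3-d online linear programming. *J. Algorithms* 27, 1998.
- [Cha18] T. M. Chan. Improved deterministic algorithms for linear programming in low dimensions. *ACM Trans. Algorithms* 14, 2018.
- [Cla95] K. L. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. *J. ACM* 42, 1995.
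- [CM96] B. Chazelle, J. Matoušek. On linear-time deterministic algorithms for optimization problems in fixed dimension. *J. Algorithms* 21, 1996.
- [FGL+12] J. Fox, M. Gromov, V. Lafforgue, A. Naor, J. Pach. Overlap properties of geometric expanders. *J. Reine Angew. Math.* 671, 2012.
- [GMRS08] B. Gärtner, J. Matoušek, L. Rüst, P. Škovroň. Violator spaces: structure and algorithms. *Discrete Appl. Math.* 156, 2008.
- [KL79] M. Katchalski, A. Liu. A problem of geometry in $\mathbb R^n$. *Proc. Amer. Math. Soc.* 75, 1979.
- [Mat02] J. Matoušek. *Lectures on Discrete Geometry.* Springer, 2002.
- [Meg84] N. Megiddo. Linear programming in linear time when the dimension is fixed. *J. ACM* 31, 1984.
- [MOR+06] E. Mossel, R. O'Donnell, O. Regev, J. Steif, B. Sudakov. Non-interactive correlation distillation, inhomogeneous Markov chains, and the reverse Bonami–Beckner inequality. *Israel J. Math.* 154, 2006.
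- [MSW96] J. Matoušek, M. Sharir, E. Welzl. A subexponential bound for linear programming. *Algorithmica* 16, 1996.
- [SW92] M. Sharir, E. Welzl. A combinatorial bound for linear programming and related problems. *STACS*, 1992.
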